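\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[left=1.2in,right=1.2in,top=1in,bottom=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}

\begin{document}
\title[]{Weighted edge coloring of bipartite multigraphs with $2\Delta+O(1)$ colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the weighted edge coloring problem, the edges of a bipartite multigraph have weights in $(0,1]$, and they must be colored so that every color has total weight at most one at every vertex. The problem models routing in multirate Clos networks. Feige and Singh (ESA, 2008) conjectured that $2\lfloor\Delta\rfloor+1$ colors suffice, where $\Delta$ is the maximum weighted degree. Gajjala and Khan (2026) recently refuted this exact bound and proved that $(2+o(1))\Delta$ colors suffice. We show that the conjecture holds up to an additive constant: there is an absolute constant $C$ such that $2\Delta+C$ colors always suffice. This is optimal except for the value of $C$.

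The proof gives a separate palette to each scale of distance between the weights and $1/2$, and distributes the edges among the palettes by totally unimodular rounding. Inside a palette, random switches along two-colored paths make the missing colors of adjacent vertices overlap as if they were independent.
\end{abstract}

\section{Introduction}
Consider the operator of a network with three stages of switches. Each request asks for some bandwidth between an input switch and an output switch, and must pass in one piece through a switch of the middle stage. Every middle switch is joined to every input and output switch by a link of capacity one. The operator does not know the requests in advance, but knows that they never total more than $\Delta$ at any input or output switch. How many middle switches should she install?

The question concerns the edge coloring of a bipartite multigraph, with requests as weighted edges and middle switches as colors. When all weights equal one, K\H{o}nig's theorem~\cite{Konig} says that $\Delta$ colors are enough. With arbitrary weights, a single vertex may already require about $2\Delta$ colors, because two requests slightly larger than $1/2$ cannot share a link. Feige and Singh~\cite{FS} conjectured that this is the worst case: $2N-1$ colors should suffice, where $N=\lfloor\Delta\rfloor+1$. They proved the bound $\lceil 2.25\Delta\rceil$.

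Gajjala and Khan~\cite{GK} have recently made progress in both directions. They found a graph with $\Delta=39/20$ that needs four colors, so the conjecture is false as stated. They also proved that, for every $\eps>0$, there is a constant $C_\eps$ such that $(2+\eps)\Delta+C_\eps$ colors suffice. These results determine the leading coefficient, but leave open whether the error in the conjecture is bounded or grows with $\Delta$.

We show that it is bounded. Every weighted bipartite multigraph can be colored with $2\Delta+C$ colors, where $C$ does not depend on the graph or on the weights (Theorem~\ref{thm:main}). The worst-case number of colors is thus known up to an additive constant. Our constant is very large, and we do not determine its optimal value.

The difficult edges are those of weight just below $1/2$. The closer they are to $1/2$, the less spare room their endpoints have, and this room can be far too small to be detected among $2\Delta$ colors. We therefore sort these edges by their distance to $1/2$. For each scale of distance, we set aside a small palette and concentrate the corresponding spare room in it. The number of palettes is unbounded, and the main point of the construction is that their rounding errors add up to a constant. Each palette is then used without any loss (Theorem~\ref{thm:palette}).

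\smallskip
\noindent
{\bf Related work}
Routing in multirate networks was studied by Melen and Turner~\cite{MT} and by Chung and Ross~\cite{CR}. The conjecture of Chung and Ross measures the load by the number $m$ of unit bins needed to pack the weights at a vertex, and predicts that $2m-1$ colors suffice. Du, Gao, Hwang, and Kim~\cite{DGHK} obtained the bound $\frac{41}{16}m+O(1)$. The coefficient was lowered by Correa and Goemans~\cite{CG}, by Feige and Singh~\cite{FS}, and by Khan and Singh~\cite{KS}. Gajjala and Khan~\cite{GK} proved the bound $(1.62+o(1))m$, and raised the lower bound of Ngo and Vu~\cite{NV} from $\frac54m$ to $\frac43m$. Since $m$ can be almost $2\Delta$, bounds in terms of $m$ do not give the coefficient two in terms of $\Delta$. For the latter parameter, the bound preceding that of Feige and Singh was $2.557\Delta+o(\Delta)$~\cite{CG}.

The work closest to ours is that of Gajjala and Khan, and we use several of their ideas. They merge parallel edges so that the light edges form a simple graph, color the heavy edges by K\H{o}nig's theorem, coordinate the missing colors by exchanges along two-colored paths, and finish by a rounding procedure based on hypergraph matchings. Their exchanges coordinate the missing colors in a weighted average sense, and their rounding may leave weight $\eps\Delta$ uncolored at a vertex. We need a guarantee for every edge, with polynomially small relative error, and we cannot leave any edge uncolored. The decomposition into palettes and the mixing lemma of Section~\ref{subsec:mixing} are designed for this purpose.

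Other ingredients are classical. Combining K\H{o}nig's theorem with greedy insertion is the method of~\cite{FS,KS}. Rounding along edges sorted by weight goes back to Melen and Turner~\cite{MT} and to Shmoys and Tardos~\cite{ST}. Grouping items by the number of them that fit in a bin is the harmonic technique of Lee and Lee~\cite{LL}.

\section{Model}\label{sec:model}
All multigraphs are finite and bipartite. In a \emph{weighted} multigraph, each edge $e$ has a weight $w_e\in(0,1]$. We identify a set $X$ of edges with the multigraph that it forms on the full vertex set. We write $X(v)$ for the set of edges of $X$ incident to $v$, and we set $\deg_X(v)=|X(v)|$ and $w(X)=\sum_{e\in X}w_e$. If $E$ is the edge set, the \emph{weighted degree} of $v$ is $w(E(v))$.

Given a coloring of the edges, the \emph{load} of a color at $v$ is the total weight of the edges of that color incident to $v$. The coloring is
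\begin{itemize}
\item \emph{feasible} if every color has load at most one at every vertex.
\item \emph{proper} if no two edges with a common endpoint have the same color.
\end{itemize}
Proper colorings are feasible. A color is \emph{missing} at $v$ if no edge incident to $v$ has that color.

An edge is \emph{big} if its weight exceeds $1/2$, and \emph{small} otherwise. Its \emph{deviation} is $d_e=|2w_e-1|$. We have $2w_e=1+d_e$ for a big edge and $2w_e=1-d_e$ for a small edge.

The standard results that we use, namely K\H{o}nig's theorem, the bounded differences inequality, and the local lemma, are stated in Appendix~\ref{sec:basics}.

\section{Feasible coloring with $2\Delta+O(1)$ colors}\label{sec:main}
Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every weighted bipartite multigraph whose weighted degrees are at most $\Delta$ has a feasible coloring with at most $2\Delta+C$ colors.
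\end{theorem}

For every $\Delta\ge1$, the star with $\lceil2\Delta\rceil-1$ edges of equal weight and total weight $\Delta$ needs $\lceil2\Delta\rceil-1$ colors. The bound is therefore tight up to the constant.

To see where the difficulty lies, suppose that all deviations equal $x/(2\Delta)$, with $x$ much smaller than $\Delta$. A vertex with only small edges can have about $2\Delta+x$ edges, so about $x$ pairs of them must share a color. A neighbor whose edges are almost all big may have only about $x$ colors to spare. When $x$ is small, two random sets of $x$ colors out of $2\Delta$ are usually disjoint. However, if we can gather these spare colors in a common palette of size slightly larger than $x$, then they form a substantial part of that palette.

The next theorem describes what can be done with one palette. Its proof is given in Section~\ref{sec:palette}.

\begin{theorem}\label{thm:palette}
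There is a constant $p^*$ such that the following holds for every power of two $p\ge p^*$ and every $\theta\in[1/3,1/2]$. Consider a weighted bipartite multigraph whose edges are partitioned into two sets $K$ and $S$. Call an edge of $K$ \emph{blocking} if its weight exceeds $1-\theta$, and let $b(v)$ be the number of blocking edges incident to $v$. Suppose that
\begin{enumerate}[label={\rm(P\arabic*)}]
\item\label{P1} no two edges of $S$ are parallel, and their weights lie in $[p^{-2},\theta]$;
\item\label{P2} $\deg_K(v)\le p$ for every vertex $v$;
\item\label{P3} $p-\deg_K(v)\ge\frac85\,w(S(v))+p^{-1/20}\,b(v)-\sqrt p$ for every vertex $v$.
\end{enumerate}
Then the multigraph has a feasible coloring with $p$ colors.
\end{theorem}

Condition~\ref{P3} tolerates an error of $\sqrt p$, and a vertex need not have any spare color at all. Only~\ref{P2} has to hold exactly. This is what makes the theorem compatible with the rounding that we now describe.

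\subsection{Tools from combinatorial optimization}
A family of sets is \emph{laminar} if any two of its members are disjoint or nested.

\begin{lemma}\label{lem:round}
Let $E$ be a bipartite multigraph and let $x\in[0,1]^E$. For each vertex $v$, let $\mathcal L_v$ be a laminar family of subsets of $E(v)$. Then there is a set $X\subseteq E$ such that
\[
\Bigl\lfloor\sum_{e\in I}x_e\Bigr\rfloor\le|X\cap I|\le\Bigl\lceil\sum_{e\in I}x_e\Bigr\rceil\qquad\text{for all $v$ and all $I\in\mathcal L_v$.}
\]
\end{lemma}
\begin{proof}
The union of the families $\mathcal L_v$ over one side of the bipartition is laminar. The incidence matrix of a union of two laminar families is totally unimodular~\cite[Chapter 41]{Schrijver}. Hence the displayed bounds define an integral polytope in $[0,1]^E$, which is nonempty because it contains $x$.
\end{proof}

Let $K$ be a weighted multigraph. A set $X\subseteq K$ is a \emph{$(t,\kappa)$-sample} of $K$ if, for every vertex $v$ and every real interval $J$,
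\[
\Bigl|\,|\{e\in X(v)\colon w_e\in J\}|-t\,|\{e\in K(v)\colon w_e\in J\}|\,\Bigr|\le\kappa\,.
\]
Let $\varphi\colon(0,1]\to[0,h]$ be monotone on some interval and zero outside it. Each set $\{\varphi>y\}$ with $y\ge0$ is an interval, so integrating over $y\in[0,h]$ shows that such a sample satisfies
\begin{equation}\label{eq:sample}
\Bigl|\sum_{e\in X(v)}\varphi(w_e)-t\sum_{e\in K(v)}\varphi(w_e)\Bigr|\le\kappa h\,.
\end{equation}

\begin{lemma}\label{lem:split}
Let $n_1,\ldots,n_k$ be positive integers with sum $n$, and let $K$ be a weighted bipartite multigraph whose degrees are at most $n$. Then $K$ has a partition into $K_1,\ldots,K_k$ such that each $K_i$ has degrees at most $n_i$ and is an $(n_i/n,2k)$-sample of $K$. If $n_i\ge n_{i+1}+\cdots+n_k$ for all $i$, then $2k$ can be replaced by $6$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:round} with $x_e=n_1/n$ and with $\mathcal L_v$ formed by the sets $\{e\in K(v)\colon w_e\le y\}$, $y\ge0$. Let $K_1$ be the resulting set. We have
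\[
\deg_{K_1}(v)\le\Bigl\lceil\frac{n_1}n\deg_K(v)\Bigr\rceil\le n_1\quad\text{and}\quad\deg_{K\setminus K_1}(v)\le\Bigl\lceil\frac{n-n_1}n\deg_K(v)\Bigr\rceil\le n-n_1\,.
\]
The edges of $K(v)$ with weight in a given interval form a difference of two nested members of $\mathcal L_v$. Thus $K_1$ is an $(n_1/n,2)$-sample of $K$, and $K\setminus K_1$ is a $(1-n_1/n,2)$-sample of $K$. Repeat the construction on $K\setminus K_1$ with $n_2,\ldots,n_k$.

A $(t',2)$-sample of a $(t,\kappa)$-sample of $K$ is a $(tt',2+t'\kappa)$-sample of $K$. This gives the error $2k$. Under the additional assumption, each successive remainder is taken with $t'\le1/2$. The remainders then have error at most $4$, and the parts have error at most $6$.
\end{proof}

\subsection{A reduction}
The merging of parallel edges in the next lemma is taken from~\cite{GK}.

\begin{lemma}\label{lem:reduce}
Let $Q\ge2\Delta+2$ be an integer. To prove that all weighted bipartite multigraphs with weighted degrees at most $\Delta$ have a feasible coloring with $Q$ colors, it suffices to consider those in which no two small edges are parallel and all weights exceed $1/(\Delta+1)$.
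\end{lemma}
\begin{proof}
As long as two small edges are parallel, replace them with one edge carrying the sum of their weights. The weighted degrees do not change, and a feasible coloring of the new multigraph induces one of the old multigraph.

Next, delete the edges of weight at most $1/(\Delta+1)$, color the others, and put the deleted edges back one at a time. A color that cannot receive such an edge has load more than $\Delta/(\Delta+1)$ at one of its endpoints. Each endpoint has fewer than $\Delta+1$ colors with such a load, so one of the $Q$ colors can be used.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:palette}]
We may assume that the multigraph has the two properties of Lemma~\ref{lem:reduce}. Its degrees are then at most $\Delta(\Delta+1)$. If $\Delta$ is bounded, K\H{o}nig's theorem gives a feasible coloring with a bounded number of colors. We may therefore assume that $\Delta$ is larger than any fixed constant.

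Fix an integer $M\ge120$ such that
\begin{equation}\label{eq:M}
2^M\ge p^*\qquad\text{and}\qquad\sum_{m\ge M}13600\cdot2^{-m/39}\le\frac1{12}\,.
\end{equation}
We construct a feasible coloring with $Q=\lceil2\Delta\rceil+8\cdot4^M+11$ colors.

\smallskip\noindent\emph{Step 1: palettes and classes.}
Let $m_0$ be the integer with $Q/200<2^{m_0}\le Q/100$. Define $m_j=\lceil39m_{j-1}/40\rceil$ for $j=1,\ldots,r$, where $r$ is the last index for which this value is at least $M$. Since $\Delta$ is large, $r\ge1$. We have $m_j\le m_{j-1}-2$ and $m_r\le2M$. Put
\[
p_j=2^{m_j}\quad(0\le j\le r)\qquad\text{and}\qquad P=Q-(p_1+\cdots+p_r)\,.
\]
Since $p_1+\cdots+p_r\le p_0$, we have $P\ge0.99Q$. Divide the colors into a \emph{main palette} of size $P$ and $r$ further palettes of sizes $p_1,\ldots,p_r$. Define
\[
\delta_0=4p_0^{-1/20}\qquad\text{and}\qquad\delta_j=\frac{4p_j^{19/20}}Q\quad(1\le j\le r)\,.
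\]
Then $\delta_j\le\delta_{j-1}/2$, and $\delta_0\le1/2000$ because $\Delta$ is large. For $1\le j\le r$, we have $\delta_{j-1}Q\le800p_{j-1}^{19/20}\le800p_j^{38/39}$. Hence, with $h_j=13600p_j^{-1/39}$,
\begin{equation}\label{eq:h}
\frac{17\delta_{j-1}Q}{p_j}\le h_j\,,\qquad p_j^{-1/20}\le h_j\,,\qquad\text{and}\qquad\sum_{j=1}^rh_j\le\frac1{12}\,,
\end{equation}
where the last inequality comes from~\eqref{eq:M}.

A small edge $e$ is of \emph{class $0$} if $d_e>\delta_0$, of \emph{class $j$} if $\delta_j<d_e\le\delta_{j-1}$ with $1\le j\le r$, and of \emph{class $r+1$} if $d_e\le\delta_r$. Let $S_0$ be the set of edges of class $0$, and let $E'$ be the set of all other edges, big or small. For a vertex $v$, denote by
\begin{itemize}
\item $\omega(v)$ the total weight of the edges of $S_0(v)$,
\item $\beta(v)$ the sum of the deviations of the big edges incident to $v$,
\item $\sigma_j(v)$ the sum of the deviations of the edges of class $j$ incident to $v$,
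\end{itemize}
and put $\sigma(v)=\sigma_1(v)+\cdots+\sigma_r(v)$. There are at most $2Q$ edges of class $r+1$ at $v$, so $\sigma_{r+1}(v)\le2Q\delta_r\le8\cdot4^M$. Summing $2w_e$ over the edges incident to $v$ gives
\[
2\omega(v)+\deg_{E'}(v)+\beta(v)-\sigma(v)-\sigma_{r+1}(v)\le2\Delta\,,
\]
and therefore
\begin{equation}\label{eq:Eprime}
\deg_{E'}(v)\le Q-11-\beta(v)-2\omega(v)+\sigma(v)\,.
\end{equation}

\smallskip\noindent\emph{Step 2: setting aside some small edges.}
Apply Lemma~\ref{lem:round} to the edges of classes $1,\ldots,r$ with $x_e=20d_e$. The family $\mathcal L_v$ consists of the $r$ classes at $v$ and their union. Let $S_j$ be the set of selected edges of class $j$. Then
\begin{equation}\label{eq:Sj}
\deg_{S_j}(v)\le20\sigma_j(v)+1\qquad\text{and}\qquad\sum_{j=1}^r\deg_{S_j}(v)\ge20\sigma(v)-1\,.
\end{equation}
Let $K=E'\setminus(S_1\cup\cdots\cup S_r)$. By~\eqref{eq:Eprime} and~\eqref{eq:Sj},
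\begin{equation}\label{eq:K}
\deg_K(v)\le Q-10-\beta(v)-2\omega(v)-19\sigma(v)\,.
\end{equation}
For $1\le j\le r$, let $\sigma'_j(v)$ be the sum of the deviations of the edges of class $j$ in $K(v)$. We have
\begin{equation}\label{eq:sigma}
\sigma_j(v)\ge\sigma'_j(v)\ge\sigma_j(v)-\delta_0\bigl(20\sigma_j(v)+1\bigr)\ge0.99\,\sigma_j(v)-1\,.
\end{equation}

By Lemma~\ref{lem:split}, applied with the integers $P,p_1,\ldots,p_r$, the set $K$ has a partition into $K_0,K_1,\ldots,K_r$ with the following properties. The set $K_0$ is a $(P/Q,6)$-sample of $K$. For $j\ge1$, the set $K_j$ is a $(p_j/Q,6)$-sample of $K$ and has degrees at most $p_j$.

\smallskip\noindent\emph{Step 3: moving the spare room into the small palettes.}
We now choose a set $R\subseteq K_1\cup\cdots\cup K_r$ of edges to be transferred to the main palette. For $j\ge1$ and $e\in K_j$, define
\[
y_e=\begin{cases}p_j^{-1/20}&\text{if $e$ is big and $d_e>\delta_j$,}\\ 17d_eQ/p_j&\text{if $e$ is of class $j$,}\\ 0&\text{otherwise.}\end{cases}
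\]
By~\eqref{eq:h}, we have $y_e\le h_j\le1$. Let $B_j(v)$ be the number of big edges of deviation more than $\delta_j$ incident to $v$, and let $b_j(v)$ be the number of those that belong to $K_j$. Applying~\eqref{eq:sample} separately to the first two cases in the definition of $y_e$, we get
\begin{equation}\label{eq:y}
p_j^{-1/20}b_j(v)+17\sigma'_j(v)-6h_j\le\sum_{e\in K_j(v)}y_e\le\frac{\delta_j}4B_j(v)+17\sigma'_j(v)+12h_j\,.
\end{equation}
For a big edge $e$, the sum of the numbers $\delta_j$ that are smaller than $d_e$ is at most $2d_e$. Hence $\sum_{j=1}^r\delta_jB_j(v)\le2\beta(v)$. Together with~\eqref{eq:h} and~\eqref{eq:sigma}, this shows that the upper bounds in~\eqref{eq:y} sum over $j$ to at most $\beta(v)/2+17\sigma(v)+1$.

Apply Lemma~\ref{lem:round} to $y$, with $\mathcal L_v$ consisting of $K_1(v),\ldots,K_r(v)$ and their union. By~\eqref{eq:sigma} and~\eqref{eq:y}, the resulting set $R$ satisfies
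\begin{align}
\deg_R(v)&\le\beta(v)/2+17\sigma(v)+2\,,\label{eq:Rup}\\
\deg_{R\cap K_j}(v)&\ge p_j^{-1/20}b_j(v)+16\sigma_j(v)-19\qquad(1\le j\le r)\,.\label{eq:Rlow}
\end{align}
Note that the error in~\eqref{eq:Rup} does not depend on $r$.

\smallskip\noindent\emph{Step 4: the small palettes.}
Fix $j\in\{1,\ldots,r\}$. We apply Theorem~\ref{thm:palette} to the sets $K_j\setminus R$ and $S_j$, with $p=p_j$ and $\theta=(1-\delta_j)/2$. The edges of $S_j$ are pairwise nonparallel and have weights between $1/3$ and $\theta$, so~\ref{P1} holds. Condition~\ref{P2} holds by the choice of $K_j$.

The blocking edges are the big edges of deviation more than $\delta_j$, so at most $b_j(v)$ of them are incident to $v$. By~\eqref{eq:Sj}, we have $\frac85w(S_j(v))\le16\sigma_j(v)+1$. Using~\eqref{eq:Rlow}, we obtain
\[
p_j-\deg_{K_j\setminus R}(v)\ge\deg_{R\cap K_j}(v)\ge\frac85w(S_j(v))+p_j^{-1/20}b_j(v)-20\,,
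\]
which implies~\ref{P3}. Thus $(K_j\setminus R)\cup S_j$ has a feasible coloring with the palette of size $p_j$.

\smallskip\noindent\emph{Step 5: the main palette.}
It remains to color $K^*=K_0\cup R$ and $S_0$ with $P$ colors. By~\eqref{eq:K}, \eqref{eq:Rup}, and $P\ge0.99Q$,
\begin{align}
\deg_{K^*}(v)&\le P-0.99\bigl(10+\beta(v)+2\omega(v)+19\sigma(v)\bigr)+6+\beta(v)/2+17\sigma(v)+2\notag\\
&\le P-0.49\,\beta(v)-1.98\,\omega(v)\,.\label{eq:Kstar}
\end{align}
Let $T=\lfloor P/p_0\rfloor$, so that $99\le T\le199$, and put $t=p_0/P$. Then $1/T\le100t/99$. By Lemma~\ref{lem:split}, we can partition $K^*$ into $(t,400)$-samples $K^1,\ldots,K^T$ with degrees at most $p_0$ and a possibly empty set with degrees at most $P-Tp_0$. Color the latter set properly with $P-Tp_0$ colors. By the same lemma, applied with $T$ equal and sufficiently large integers, we can partition $S_0$ into $(1/T,400)$-samples $S^1,\ldots,S^T$.

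We apply Theorem~\ref{thm:palette} to $K^i$ and $S^i$, with $p=p_0$ and $\theta=(1-\delta_0)/2$. Since $p_0>\Delta/100$ and $\Delta$ is large, all weights exceed $1/(\Delta+1)\ge p_0^{-2}$. Conditions~\ref{P1} and~\ref{P2} thus hold. At most $\beta(v)/\delta_0$ edges of $K^*(v)$ have weight more than $1-\theta$. By~\eqref{eq:sample} and~\eqref{eq:Kstar},
\begin{align*}
p_0-\deg_{K^i}(v)&\ge t\bigl(0.49\,\beta(v)+1.98\,\omega(v)\bigr)-400\,,\\
\tfrac85\,w(S^i(v))&\le1.62\,t\,\omega(v)+640\,,\\
p_0^{-1/20}\,b(v)&\le0.25\,t\,\beta(v)+400\,.
\end{align*}
Since $\sqrt{p_0}\ge1440$, condition~\ref{P3} follows. Each set $K^i\cup S^i$ can therefore be colored feasibly with its own $p_0$ colors.

Every edge is now colored, and the total number of colors is $P+p_1+\cdots+p_r=Q$.
\end{proof}

\section{Feasible coloring with one palette}\label{sec:palette}
We turn to the proof of Theorem~\ref{thm:palette}. The edges of $K$ are colored properly. An edge of $S$ whose two endpoints have many missing colors receives a color missing at both of them. The other edges of $S$ are inserted greedily, and may share a color with a nonblocking edge of $K$.

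\subsection{Preliminaries}
We use the following special case of a theorem of Delcourt and Postle~\cite{DP} on bipartite hypergraphs. It extends the list-coloring theorem of Kahn~\cite{Kahn}; see also Molloy and Reed~\cite{MR}.

\begin{lemma}[\cite{DP}]\label{lem:DP}
For every $\eta>0$, there is $D_0$ such that the following holds for all $D\ge D_0$. Consider a hypergraph whose vertex set is partitioned into $A$ and $B$, and in which every hyperedge consists of one vertex of $A$ and two vertices of $B$. Suppose that any two vertices lie in at most one common hyperedge, that every vertex of $A$ has degree at least $(1+\eta)D$, and that every vertex of $B$ has degree at most $D$. Then there is a family of pairwise disjoint hyperedges covering $A$.
\end{lemma}

To apply this lemma, we divide the missing colors of each vertex into sets of equal size, each dedicated to edges of similar weights. The following terminology records this structure. Let $S$ be a simple graph. In a \emph{system of ports} for $S$,
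\begin{itemize}
\item each vertex owns a finite, possibly empty, set of \emph{ports};
\item for each vertex $v$, the set $S(v)$ is partitioned into nonempty sets called \emph{sockets};
\item each socket at $v$ is assigned to a port owned by $v$.
\end{itemize}
An edge of $S$ has thus one socket and one port at each of its endpoints.

\subsection{Mixing the missing colors}\label{subsec:mixing}
The next lemma gives each port a set of missing colors, in such a way that these sets behave like independent random sets.

\begin{lemma}\label{lem:mix}
The following holds for every sufficiently large power of two $p$. Let $K$ be a multigraph and $S$ a simple graph, both bipartite with the same two sides, and suppose that $S$ has degrees at most $p^3$. Consider a system of ports for $S$ in which every socket has at most $p$ edges. Let $s$ be a positive integer such that every vertex $v$ owning $k$ ports satisfies $\deg_K(v)+ks\le p$.

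Then there are a proper coloring of $K$ with $p$ colors and, for each port $a$, a set $F_a$ of $s$ colors missing at its owner, such that ports with the same owner have disjoint sets and
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{mix:a} if an edge of $S$ has ports $a$ and $a'$, then $|F_a\cap F_{a'}|\ge s^2/p-p^{0.55}$;
\item\label{mix:b} for every socket $Z$ and every color $c$, at most $|Z|s/p+p^{0.55}$ edges of $Z$ have, at their other endpoint, a port $a$ with $c\in F_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $p=2^m$ and identify the colors with the elements of the group $\Gamma=(\Z_2)^m$. A \emph{state} is a proper coloring of $K$ together with sets $F_a$ of $s$ missing colors, disjoint for ports with the same owner. A state exists by K\H{o}nig's theorem. Let $f_a$ be the indicator function of $F_a$. For an edge $e\in S$ with port $a$ on the first side and port $a'$ on the second side, define
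\[
Y_e(z)=\sum_{c\in\Gamma}f_a(c)f_{a'}(c+z)\qquad(z\in\Gamma)\,.
\]
Let $X_Z(c)$ be the number of edges counted in~\ref{mix:b}. In every state,
\begin{equation}\label{eq:totals}
\sum_{z\in\Gamma}Y_e(z)=s^2\qquad\text{and}\qquad\sum_{c\in\Gamma}X_Z(c)=|Z|s\,.
\end{equation}

\smallskip\noindent\emph{A random switch.}
Fix a state and a nonzero $g\in\Gamma$. The colors are partitioned into $p/2$ pairs $\{c,c+g\}$. For each pair, consider the spanning subgraph of $K$ formed by the edges with these two colors. Its components are cycles, paths, and isolated vertices. Toss an independent fair coin for each component of each pair. On heads, exchange the two colors on the edges of the component and in the sets $F_a$ of all ports owned by its vertices. The result is again a state. Denote its statistics by $Y'_e$ and $X'_Z$. We claim that
\begin{align}
\E X'_Z(c)&=\tfrac12\bigl(X_Z(c)+X_Z(c+g)\bigr)&&\text{for all $c$,}\label{eq:EX}\\
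\E Y'_e(z)&\ge\tfrac12\bigl(Y_e(z)+Y_e(z+g)\bigr)&&\text{for all $z\ne g$.}\label{eq:EY}
\end{align}
The new value of $f_a(c)$ is $f_a(c)$ or $f_a(c+g)$, each with probability $1/2$. This gives~\eqref{eq:EX}. If $z\notin\{0,g\}$, then $c$ and $c+z$ lie in different pairs. The two factors in each term of $Y'_e(z)$ are then independent, and~\eqref{eq:EY} holds with equality.

For $z=0$, it suffices to show that the expected contribution of each pair $\{c,c+g\}$ to $Y'_e(0)$ is at least
\begin{equation}\label{eq:pair}
\tfrac12\bigl(f_a(c)+f_a(c+g)\bigr)\bigl(f_{a'}(c)+f_{a'}(c+g)\bigr)\,.
\end{equation}
If the endpoints of $e$ lie in different components, equality holds by independence. Suppose that they lie in the same component and that~\eqref{eq:pair} is nonzero. Each endpoint then misses a color of the pair, so they are the two ends of a path. They lie on opposite sides, hence this path has odd length, and its first and last edges have the same color. The two endpoints thus miss exactly one color of the pair, the same for both, and this color belongs to $F_a\cap F_{a'}$. The contribution is $1$ for either outcome of the coin, whereas~\eqref{eq:pair} equals $1/2$. This proves~\eqref{eq:EY}.

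\smallskip\noindent\emph{A good outcome.}
Put $\tau=p^{0.52}$. For each statistic in~\eqref{eq:EX}, consider the bad event that it exceeds the right-hand side by more than $\tau$. For each statistic in~\eqref{eq:EY}, consider the bad event that it falls below the right-hand side by more than $\tau$.

Say that a coin is \emph{active} at $v$ if $v$ belongs to its component and has degree at most one there. The new sets $F_a$ at $v$ depend only on the coins active at $v$, since a vertex of degree two misses neither color. A vertex has at most $p/2$ active coins. Most importantly, a coin is active at no more than two vertices, however long its component is.

The variable $Y'_e(z)$ depends on at most $p$ coins, each of which affects at most four terms. The variable $X'_Z(c)$ depends on at most $p$ coins, each of which changes it by at most two, because the edges of $Z$ lead to distinct vertices. By the bounded differences inequality, each bad event has probability at most $\exp(-\tau^2/(8p))=\exp(-p^{0.04}/8)$.

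Define the \emph{support} of a bad event to be the two endpoints of $e$, or the set of the other endpoints of the edges of $Z$. A support has at most $p$ vertices, and the event is determined by the coins active at these vertices. These coins are active at no more than $p^2$ vertices in total. Each vertex lies in the support of at most $2p^4$ bad events. A bad event therefore shares coins with at most $2p^6$ others. For large $p$, the local lemma gives an outcome in which no bad event occurs.

\smallskip\noindent\emph{Iteration.}
Let $g_1,\ldots,g_m$ be a basis of $\Gamma$, and let $H_i$ be the span of $g_1,\ldots,g_i$. Starting from any state, with statistics $X^0_Z$ and $Y^0_e$, perform a good switch for $g_1$, then for $g_2$, and so on. By induction, the statistics after $i$ switches satisfy
\[
X^i_Z(c)\le2^{-i}\sum_{h\in H_i}X^0_Z(c+h)+i\tau\qquad\text{and}\qquad Y^i_e(z)\ge2^{-i}\sum_{h\in H_i}Y^0_e(z+h)-i\tau
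\]
for all $c\in\Gamma$ and all $z$ in the span of $g_{i+1},\ldots,g_m$. Indeed, such a $z$ differs from $g_i$, and the induction hypothesis applies to both $z$ and $z+g_i$. Take $i=m$ and $z=0$. By~\eqref{eq:totals} and the inequality $m\tau\le p^{0.55}$, valid for large $p$, the final state satisfies~\ref{mix:a} and~\ref{mix:b}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:palette}}
\begin{proof}[Proof of Theorem~\ref{thm:palette}]
Throughout the proof, $p$ is sufficiently large. Put $\eps=p^{-1/20}$, so that $\sqrt p=\eps^{10}p$, and let $u(v)=p-\deg_K(v)$ be the number of colors missing at $v$ in a proper coloring of $K$. By~\ref{P3},
\begin{equation}\label{eq:u}
w(S(v))\le\tfrac58\bigl(u(v)+\sqrt p\bigr)\qquad\text{and}\qquad b(v)\le\bigl(u(v)+\sqrt p\bigr)/\eps\,.
\end{equation}
In particular $w(S(v))\le p$, so $S$ has degrees at most $p^3$ by~\ref{P1}.

A vertex $v$ is \emph{tight} if $u(v)<\eps^3p$, and \emph{roomy} if $u(v)\ge\eps p/4$. No vertex is both, and some may be neither. Let $S'$ be the set of edges of $S$ with no tight endpoint, and let $S''=S\setminus S'$.

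\smallskip\noindent\emph{Step 1: a system of ports for $S'$.}
Consider the sequence $2,3,4,6,8,12,\ldots$ formed by the numbers $2^{i+1}$ and $3\cdot2^i$ with $i\ge0$. The \emph{type} of an edge $e\in S'$ is the largest term $\mu$ of this sequence with $\mu\le1/w_e$. Consecutive terms have ratio at most $3/2$, so
\[
w_e\le\frac1\mu\le\frac32w_e\,.
\]
By~\ref{P1}, there are at most $4\log_2p$ types.

Let $s=\lceil\eps^4p\rceil$ and $s'=\lfloor0.98s\rfloor\ge0.97s$. Suppose that $n$ edges of $S'(v)$ have type $\mu$. Partition them into $\lceil n/s'\rceil$ sockets of at most $s'$ edges. Assign these sockets to $\lceil n/(\mu s')\rceil$ new ports, with at most $\mu$ sockets per port. Doing so for every type, we obtain $k(v)$ ports at $v$, where
\[
k(v)\,s\le\frac32\cdot\frac s{s'}\,w(S'(v))+4s\log_2p\le1.55\,w(S'(v))+4s\log_2p\,.
\]
Tight vertices own no port. If $v$ is not tight, then~\eqref{eq:u} and $u(v)\ge\eps^3p$ give
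\begin{equation}\label{eq:reserve}
u(v)-k(v)\,s-\frac32w(S''(v))\ge\frac{u(v)}{32}-\sqrt p-4s\log_2p\ge\frac{u(v)}{64}\,.
\end{equation}
Hence Lemma~\ref{lem:mix} applies to $K$ and $S'$. Fix the proper coloring of $K$ and the sets $F_a$ that it provides.

\smallskip\noindent\emph{Step 2: coloring $S'$.}
Define a hypergraph with $A=S'$ and with $B$ the set of pairs $(Z,c)$ formed by a socket and a color. For each edge $e\in S'$ with sockets $Z,Z'$ and ports $a,a'$, and for each color $c\in F_a\cap F_{a'}$, create the hyperedge $\{e,(Z,c),(Z',c)\}$. Since $S'$ has no parallel edges, any two vertices lie in at most one common hyperedge.

Let $D=0.99s^2/p$, and note that $s^2/p\ge p^{0.6}$. By~\ref{mix:a}, every vertex of $A$ has degree at least $s^2/p-p^{0.55}\ge1.005D$. By~\ref{mix:b}, every vertex of $B$ has degree at most $0.98s^2/p+p^{0.55}\le D$. Lemma~\ref{lem:DP} gives disjoint hyperedges covering $A$. Give each edge of $S'$ the color appearing in its hyperedge.

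Suppose that a color $c$ is used by an edge of $S'$ at a vertex $v$. Then $c$ is not used by $K$ at $v$, and it belongs to $F_a$ for exactly one port $a$ of $v$. If the edges of this port have type $\mu$, then the port has at most $\mu$ sockets, each containing at most one edge of color $c$. The load of $c$ at $v$ is therefore at most one. The coloring of $K\cup S'$ is feasible.

\smallskip\noindent\emph{Step 3: coloring $S''$.}
We specify at each vertex $v$ a set of \emph{usable} colors and a \emph{capacity}.
\begin{itemize}
\item If $v$ is roomy, the usable colors are those that are not used by $K$ at $v$ and belong to no set $F_a$ of a port of $v$. The capacity is $1$.
\item If $v$ is not roomy, the usable colors are the colors of the nonblocking edges of $K(v)$. The capacity is $\theta$.
\end{itemize}
No edge of $S'(v)$ has a usable color. The coloring thus stays feasible if the edges of $S''(v)$ receive only usable colors and their total weight in each color is at most the capacity.

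Process the edges of $S''$ in order of nonincreasing weight, and let $e$ be the current edge. At an endpoint $v$ of $e$, call a usable color \emph{full} if giving it to $e$ would exceed the capacity. Call a color \emph{good} at $v$ if it is usable and not full. Since $w_e\le\theta$, a full color already contains an edge of $S''(v)$, and all such edges have weight at least $w_e$.

Suppose first that $v$ is roomy. Then a full color contains weight more than $2/3$ from $S''(v)$. This is clear if $w_e\le1/3$. If $w_e>1/3$, its load exceeds $1-w_e\ge1/2$, so it contains at least two edges, each of weight more than $1/3$. There are thus at most $\frac32w(S''(v))$ full colors. By~\eqref{eq:reserve}, at least $u(v)/64\ge\eps p/256$ colors are good at $v$.

Suppose now that $v$ is not roomy. A full color contains weight at least $\max\{w_e,\theta-w_e\}\ge1/6$ from $S''(v)$. By~\eqref{eq:u}, the number of colors that are not good at $v$ is at most
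\[
u(v)+b(v)+6w(S(v))\le2\bigl(u(v)+\sqrt p\bigr)/\eps\,.
\]
This number is at most $2p/3$, since $u(v)<\eps p/4$. If $v$ is tight, it is at most $4\eps^2p$.

In all cases, each endpoint of $e$ has at least $\eps p/256$ good colors. One endpoint is tight, and all but at most $4\eps^2p$ colors are good there. Since $4\eps^2p<\eps p/256$, some color is good at both endpoints, and we give it to $e$. This completes a feasible coloring with $p$ colors.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}
Theorem~\ref{thm:main} determines the worst-case number of colors for weighted bipartite multigraphs up to an additive constant. We close with the questions that it leaves open and the limits of the method.

\paragraph{The optimal constant.}
For large $\Delta$, the proof uses $\lceil2\Delta\rceil+8\cdot4^M+11$ colors. The term $8\cdot4^M$ pays only for the edges of class $r+1$, whose weights after merging lie within $4^M/\Delta$ of $1/2$. Their spare room is too small for a concentration argument in any palette. The example of Gajjala and Khan~\cite{GK} shows that $2\lfloor\Delta\rfloor+1$ colors do not always suffice. We do not know whether $2\lfloor\Delta\rfloor+2$ colors do, even for large $\Delta$.

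\paragraph{The role of bipartiteness.}
We use the bipartition for K\H{o}nig's theorem, for total unimodularity, and for the parity argument behind~\eqref{eq:EY}. The assumption cannot be dropped. A triangle with many parallel edges of weight slightly above $1/2$ needs almost $3\Delta$ colors~\cite{FS}, and $3\lceil\Delta\rceil$ colors suffice for all loopless multigraphs~\cite{GK}.

\paragraph{Computational complexity.}
Our result is an existence statement. The rounding steps amount to solving linear programs, and the insertion steps are greedy. A polynomial-time algorithm would also require constructive versions of Lemmas~\ref{lem:DP} and~\ref{lem:mix}, which we have not worked out.

\appendix
\section{Some classical results}\label{sec:basics}

\subsection{K\H{o}nig's theorem}
A bipartite multigraph whose degrees are at most $p$ has a proper coloring with $p$ colors~\cite{Konig}.

\subsection{The bounded differences inequality}
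Let $X$ be a function of at most $n$ independent random variables, and suppose that changing one variable changes $X$ by at most $c$. For every $\tau>0$, each of the events $X\ge\E X+\tau$ and $X\le\E X-\tau$ has probability at most $\exp(-2\tau^2/(nc^2))$~\cite{McD}.

\subsection{The Lov\'asz local lemma}
Consider finitely many events, each determined by some variables from a family of independent random variables. Suppose that each event has probability at most $\pi$ and shares variables with at most $d$ other events. If $\mathrm{e}\,\pi(d+1)\le1$, then with positive probability none of the events occurs~\cite[Chapter 5]{AS}.

\end{document}
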